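# Power of anytime-valid tests for elicitable functionals without the ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the theorem of Casgrain, Larsson and Ziegel that sublinear regret implies asymptotic power one. The proof is a single inequality on the event that the test never rejects, and it needs a positive upper growth rate where the original needs a positive lower one. As a result, Fatou's lemma replaces Birkhoff's ergodic theorem in the proof of power against stationary ergodic alternatives, for both bounded and sub-$\psi$ hypotheses. We also show that the weaker growth condition is sharp.

## 1. Introduction

We revisit the power guarantee of Casgrain, Larsson and Ziegel (2022), henceforth CLZ, for sequential tests of elicitable and identifiable functionals. These tests bet on a family of test supermartingales and reject once the wealth exceeds $1/\alpha$. The main theorem of CLZ, their Theorem 4.2, says that rejection is almost sure if the regret is sublinear and one member of the family grows exponentially. Their Proposition 4.3 verifies the growth condition for stationary ergodic alternatives.

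The original argument shows that the wealth is large at all late times. It compares lower growth rates, passes to the running maximum, extracts a random time and rate for an exponential lower bound, and takes a limit. Birkhoff's theorem supplies the lower growth rate. Rejection, however, only requires the wealth to be large once.

The first simplification is to use nothing more than this. On a path without rejection the wealth is bounded, so sublinear regret makes every member of the family subexponential. This proves the theorem at full strength, with $\limsup$ in place of $\liminf$ in the hypothesis. The original proof is itself short, and both proofs start from the definition of regret, so this step alone saves only a few lines.

The second simplification is larger and depends on the first. The required bound on the lower limit of ergodic averages is equivalent to the pointwise ergodic theorem. The same bound on the upper limit follows from Fatou's lemma. Power one against the alternatives of CLZ therefore needs no ergodic theorem, law of large numbers, maximal inequality or concentration bound.

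Tests based on nonnegative supermartingales rest on Ville (1939); see also Shafer et al. (2011) and Waudby-Smith and Ramdas (2020). Regret bounds were used to prove power by Ramdas et al. (2022) for exchangeability and by Shekhar and Ramdas (2021) for two-sample problems. Chen and Wang (2025, Theorem 2.2) state such a result for bounded means and arbitrary no-regret algorithms. Waudby-Smith, Sandoval and Jordan (2025) obtain optimal growth rates and rejection times for i.i.d. data, which we do not attempt.

The argument closest to ours is that of Zhao (2026, Theorem 5.1), who turns non-rejection into a pathwise bound on the data. The power-one result there (Corollary 3.3) is derived from a strong law. Chugg et al. (2023) also start from the event of non-rejection, and control it by concentration. As we recall it, a condition on an upper limit already appears in the time-varying setting of Shekhar and Ramdas (2021), and the Fatou bound for ergodic averages is folklore. We claim none of these devices as new. Our contribution is to combine them so that the ergodic theorem drops out, and to show that the resulting condition is sharp.

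Section 2 fixes notation and Section 3 describes the hypotheses. Section 4 contains the entire proof. Section 5, on sharpness, and the appendix, on lower growth rates, are supplements that Section 4 does not use.

## 2. Sequential tests and regret

Let $(X_t)_{t\ge1}$ be the coordinate process on $\mathcal X^{\mathbb N}$ and $(\mathcal F_t)_{t\ge0}$ its filtration. We are given a family of test supermartingales for a null hypothesis $\mathcal H_0$,
$$
L_t^\theta=\prod_{i=1}^t F_i^\theta,\qquad \theta\in\Theta .
$$
Here $F_i^\theta$ takes values in $[0,\infty)$ and is a jointly measurable function of $\theta$ and $X_1,\dots,X_i$. CLZ state their theorem for the product form $F_i^\theta=f_\theta(X_i)$.

A *strategy* is a predictable $\Theta$-valued sequence $(\theta_t)_{t\ge1}$. Its wealth and its test at level $\alpha\in(0,1]$ are
$$
W_t=\prod_{i=1}^tF_i^{\theta_i},\qquad \tau=\inf\{t\ge1: W_t>1/\alpha\},
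$$
with $W_0=1$ and $\inf\emptyset=\infty$. The best log-wealth in hindsight and the regret are
$$
M_T=\sup_{\theta\in\Theta}\log L_T^\theta,\qquad \mathrm{Regret}_T=M_T-\log W_T .
$$
The regret is *sublinear* on a path if it is a real number for all large $T$ and $\mathrm{Regret}_T/T\to0$. As in CLZ, this is an assumption on the strategy, and the algorithm that achieves it plays no role.

## 3. Specifying the hypotheses

### 3.1 Elicitable and identifiable nulls

Let $\lambda_0$ be the hypothesized value of the functional. Given a scoring function $s$ or an identification function $m$, put
$$
h_z(x)=s(\lambda_0,x)-s(z,x)\qquad\text{or}\qquad h_z(x)=\langle z,m(\lambda_0,x)\rangle ,
$$
where $z$ ranges over a set $Z$. The four families of CLZ combine these two choices with the following two constructions.

*Bounded case.* Here $h_z>-1$, $\Theta=Z$, and
$$
\log L_T^z=\sum_{i=1}^T\log\bigl(1+h_z(X_i)\bigr). \tag{1}
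$$

*Sub-$\psi$ case.* Here $\Theta=Z\times[0,\epsilon)$ for some $\epsilon>0$, and
$$
\log L_T^{z,u}=u\sum_{i=1}^Th_z(X_i)-\psi_z(u)V_T^z . \tag{2}
$$
The variance process $V^z$ is nonnegative and adapted. The function $\psi_z$ is finite and nonnegative, with $\psi_z(u)/u\to0$ as $u\downarrow0$.

### 3.2 Stationary ergodic alternatives

Let $S$ be the shift on $\mathcal X^{\mathbb N}$. A law $Q$ is *stationary* if $Q\circ S^{-1}=Q$. It is *ergodic* if every event $A$ with $S^{-1}A=A$ has probability zero or one.

**Definition 3.1 (Alternative hypothesis).** The class $\mathcal H_1$ consists of the stationary ergodic laws $Q$ for which some $z\in Z$ satisfies the following.

1. In the bounded case, $\mathbb E_Q\,g(X_1)>0$ for $g=\log(1+h_z)$.
2. In the sub-$\psi$ case, $\mathbb E_Q\,g(X_1)>0$ for $g=h_z$, and $\limsup_T V_T^z/T<\infty$ almost surely.

The expectations may equal $+\infty$. This class contains every alternative in cases (i)–(iv) of CLZ, Proposition 4.3.

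## 4. Power via non-rejection

### 4.1 Regret and rejection

The second assertion below is the main theorem of CLZ.

**Theorem 4.1 (Power from sublinear regret).** *The test rejects on every path on which the regret is sublinear and*
$$
\limsup_{T\to\infty}\frac{M_T}{T}>0. \tag{3}
$$
*In particular, suppose that under a law $Q$ the regret is almost surely sublinear, and that some $\theta'\in\Theta$ satisfies*
$$
Q\Bigl(\liminf_{T\to\infty}\frac{\log L_T^{\theta'}}{T}>0\Bigr)=1. \tag{4}
$$
*Then*
$$
Q(\tau<\infty)=Q\Bigl(\lim_{T\to\infty}\max_{0\le t\le T}W_t>1/\alpha\Bigr)=1 .
$$

*Proof.* If the regret is sublinear and $\tau=\infty$, then
$$
M_T=\log W_T+\mathrm{Regret}_T\le\log(1/\alpha)+o(T),
$$
so (3) fails. For the second assertion, (4) implies (3) almost surely because $M_T\ge\log L_T^{\theta'}$, and the two events coincide by the definition of $\tau$. $\square$

### 4.2 Power under stationary ergodic alternatives

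To apply the theorem we now only have to check (3).

**Proposition 4.2 (Power against $\mathcal H_1$).** *Under every $Q\in\mathcal H_1$, condition (3) holds almost surely. Hence every strategy whose regret is $Q$-almost surely sublinear has $Q(\tau<\infty)=1$.*

*Proof.* Take $z$ and $g$ from Definition 3.1. We claim that
$$
a:=\limsup_{T\to\infty}\frac1T\sum_{i=1}^Tg(X_i)>0\qquad Q\text{-a.s.} \tag{5}
$$
By monotone convergence there is a constant $K$ with $c:=\mathbb E_Q[g(X_1)\wedge K]>0$. Put $A_T=\frac1T\sum_{i=1}^T\bigl(g(X_i)\wedge K\bigr)$. By stationarity, $\mathbb E_QA_T=c$. Fatou's lemma applied to $K-A_T\ge0$ gives
$$
\mathbb E_Q\Bigl[\limsup_{T}A_T\Bigr]\ge c>0 ,
$$
so the event $\{\limsup_TA_T>0\}$ has positive probability. This event is shift invariant, since deleting the first term of a real sequence does not change the upper limit of its averages. It therefore has probability one. As $a\ge\limsup_TA_T$, this proves (5).

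*Bounded case.* By (1), $\limsup_TM_T/T\ge a>0$ almost surely.

*Sub-$\psi$ case.* Fix a path on which $a>0$ and $b:=\limsup_TV_T^z/T<\infty$. By (2), for every $u\in(0,\epsilon)$,
$$
\limsup_{T}\frac{M_T}{T}\ge ua-\psi_z(u)\,b .
$$
The right-hand side is positive for small $u$, because $\psi_z(u)/u\to0$. $\square$

**Remark 4.3 (Why the upper limit matters).** With $\liminf$ in place of $\limsup$, claim (5) for general $g$ is the ergodic theorem itself. Indeed, for integrable $g$, apply it to the two functions $\delta\pm(g-\mathbb E_Q\,g(X_1))$ and let $\delta\downarrow0$ along a sequence. This gives almost sure convergence of the averages to $\mathbb E_Q\,g(X_1)$. Replacing (4) by (3) is what allows us to avoid that theorem.

The replacement also lets $u$ depend on the path. In the sub-$\psi$ case the variance rate $b$ may thus be an unbounded random variable.

## 5. Sharpness of the growth condition

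Theorem 4.1 covers strictly more laws than the original statement.

**Example 1 (Intermittent violations).** Test whether data in $[-1,1]$ have conditional mean zero, using $F_i^\theta=1+\theta X_i$ with $|\theta|\le1/2$. Let $Q$ be the point mass at the path with $X_t=1$ if $k!<t\le2\cdot k!$ for some $k\ge1$, and $X_t=0$ otherwise.

Let $N_T$ count the ones up to time $T$, so that $\log L_T^\theta=N_T\log(1+\theta)$. Since $N_{(k+1)!}=\sum_{j=1}^kj!\le2\cdot k!$, we have $\liminf_TN_T/T=0$, and (4) fails for every $\theta'$. Since $N_{2\cdot k!}\ge k!$, we have $\limsup_TM_T/T\ge\frac12\log\frac32$, and (3) holds.

If the bettor is allowed to abstain, no condition weaker than (3) can guarantee power for all strategies with sublinear regret.

**Proposition 5.1 (Worst-case power).** *Assume that all $F_i^\theta$ are positive, that each $M_T$ is finite and $\mathcal F_T$-measurable, and that $L^{\theta_\circ}\equiv1$ for some $\theta_\circ\in\Theta$. Fix a law $Q$. Suppose the set $\mathcal S$ of strategies with $Q$-almost surely sublinear regret is nonempty. Then*
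$$
\inf_{\mathcal S}Q(\tau<\infty)=Q(B),\qquad\text{where }B=\Bigl\{\limsup_{T}M_T/T>0\Bigr\}.
$$

*Proof.* Theorem 4.1 gives "$\ge$". For the reverse inequality, note that $M_T\ge0$, so $M_T/T\to0$ on $B^c$. Fix $\delta>0$. By Egorov's theorem, the convergence is uniform on some event $C\subseteq B^c$ with $Q(C)\ge Q(B^c)-\delta$. The deterministic numbers $r_T=\sup_CM_T\in[0,\infty]$, with $\sup\emptyset=0$, then satisfy $r_T/T\to0$.

Let $\sigma=\inf\{t\ge1:M_t>r_t\}$, and take a strategy $(\theta_t)\in\mathcal S$ with wealth $W$. Define a new strategy that plays $\theta_\circ$ for $t\le\sigma$ and $\theta_t$ for $t>\sigma$. It is predictable because $\sigma$ is a stopping time.

On $\{\sigma=\infty\}$ its wealth is constantly one, and its regret is $M_T\in[0,r_T]$. On $\{\sigma<\infty\}$ its wealth at time $T\ge\sigma$ is $W_T/W_\sigma$, so its regret differs from that of $(\theta_t)$ by the finite amount $\log W_\sigma$. Hence the new strategy lies in $\mathcal S$. On $C$ we have $\sigma=\infty$, so it never rejects there. Its power is at most $1-Q(C)\le Q(B)+\delta$. $\square$

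## Appendix A. Lower growth rates

On the way to power, CLZ establish condition (4) and exponential growth of $W$ at all late times. Neither fact is needed above. For completeness we recover both, using the classical argument for the ergodic theorem in the style of Garsia (1965); see Katok and Hasselblatt (1995, Section 4.1).

**Lemma A.1 (Lower limit of the averages).** *Let $Q$ be stationary and ergodic, and let $g$ be a real measurable function with $\mathbb E_Q\,g(X_1)>0$. Then there is a constant $\gamma>0$ such that $\liminf_T\frac1T\sum_{i=1}^Tg(X_i)\ge\gamma$ almost surely.*

*Proof.* Truncating as in Proposition 4.2, we may assume that $g(X_1)$ is integrable with mean $2\gamma>0$. Put $Y_i=\gamma-g(X_i)$ and $D_T=\max_{0\le t\le T}\sum_{i=1}^tY_i$. The sequence $(D_T)$ is nonnegative, nondecreasing and integrable, and
$$
D_{T+1}=\max\{0,\;Y_1+D_T\circ S\}.
$$
Hence the event $\{D_T\to\infty\}$ is shift invariant.

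Suppose it has probability one. Then $D_{T+1}-D_T\circ S=\max\{-D_T\circ S,\,Y_1\}$ tends to $Y_1$ almost surely and is bounded in absolute value by $|Y_1|$. Stationarity and dominated convergence give
$$
0\le\mathbb E_Q[D_{T+1}-D_T]=\mathbb E_Q[D_{T+1}-D_T\circ S]\longrightarrow-\gamma,
$$
a contradiction. By ergodicity, the partial sums of the $Y_i$ are almost surely bounded above. Dividing by $T$ gives the claim. $\square$

Now let $Q\in\mathcal H_1$, and assume the product form $F_i^\theta=f_\theta(X_i)$ used by CLZ. In the bounded case, the lemma gives (4) with $\theta'=z$.

In the sub-$\psi$ case, if $\psi_z$ vanishes on $(0,\epsilon)$, the lemma gives (4) with $\theta'=(z,u)$ for any $u\in(0,\epsilon)$. Otherwise, (2) and the product form force $V_i^z-V_{i-1}^z$ to be a fixed function of $X_i$. Then $b=\limsup_TV_T^z/T$ is shift invariant, and hence almost surely constant. Choosing $u$ with $u\gamma-\psi_z(u)b>0$ gives (4) with $\theta'=(z,u)$.

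This is Proposition 4.3 of CLZ. Under (4) and sublinear regret, the inequality $\log W_T\ge\log L_T^{\theta'}-\mathrm{Regret}_T$ gives $\liminf_T\frac1T\log W_T>0$ almost surely.
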